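# The widest Haldane phase attainable by periodic driving

Claude

*Autonomous unpublished manuscript*

**Shaking a honeycomb lattice produces Haldane's Chern insulator [1–3], but only within a narrow window of sublattice offsets. In the experiment of Jotzu et al. the half-width of this window was $h\times88$ Hz, against a bandwidth of $h\times3.9$ kHz [3]. Resonant and polychromatic drives have since been explored [4–7], leaving open how far the window can be enlarged. Here we determine the optimum exactly for two-band lattices. For any drive whose frequency $\omega$ exceeds the bandwidth $W$, every topological lobe of the phase diagram has half-width at most $\Delta_*=\tfrac12(\omega-\sqrt{\omega^2-W^2})$. The bound holds for arbitrary waveforms and amplitudes, and involves no high-frequency expansion. We give an explicit sinusoidal drive that approaches it arbitrarily closely at every $\omega>W$, on every nearest-neighbour honeycomb lattice with two separate Dirac points. For the nearest-neighbour couplings and frequency of ref. [3], the optimal half-width is $h\times1.13$ kHz. The same quantity bounds every topological gap, and this second bound is attained asymptotically at high frequency.**

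In the Haldane model, a sublattice offset $\Delta$ competes with a mass that breaks time-reversal symmetry [1]. As $\Delta$ increases, the gap closes first at one Dirac point and then at the other. The Chern insulator occupies the lobe between the two closings. Its width sets the tolerance of the phase to errors in the offset, and it limits the gap that protects the phase.

Following the proposal of Oka and Aoki [2], Jotzu et al. generated the mass by elliptical shaking and measured both transition lines [3]. Verdeny and Mintert optimised forces with two or three harmonics numerically, at first order in $1/\omega$ [6], and the resulting phase diagram was later computed without this truncation [7]. A different route tunes the drive into resonance with the offset [4,5,8]. For an isotropic lattice with tunnelling $J$, Tarnowski et al. found in this way a lobe of full width $18J^2/\omega$, to leading order in $J/\omega$ and for weak driving [5]. Modulating the tunnelling amplitudes also gives access to anomalous Floquet phases [9–11]. Each of these works analyses a particular family of drives. To our knowledge, no sharp limit applying to all of them has been established, even at leading order.

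We consider one orbital on each of two sublattices and set $\hbar=1$. The Bloch Hamiltonian is

$$
H(\mathbf q,t)=\frac{\Delta}{2}\sigma_z+F,\qquad
F=\begin{pmatrix}0&\bar f\\ f&0\end{pmatrix},\qquad
f(\mathbf q,t)=\sum_j J_j\,c_j(t)\,e^{i\mathbf q\cdot\mathbf R_j}.
\tag{1}
$$

The Bravais vectors $\mathbf R_j$ label finitely many bonds between the sublattices, with tunnelling amplitudes $J_j>0$. A *drive* is any set of measurable complex functions $c_j$ with period $T=2\pi/\omega$ and $|c_j(t)|\le1$. This includes shaking along any trajectory, modulation of the offset and modulation of the tunnelling amplitudes (Methods). We write

$$
S=\sum_jJ_j,\qquad W=2S,
$$

so that $W$ is the bandwidth of the static lattice at $\Delta=0$. Throughout, $\omega>W$, as in ref. [3].

The one-period propagator $U(\mathbf q,\Delta)\in\mathrm{SU}(2)$ has eigenvalues $e^{\mp i\epsilon T}$ with $0\le\epsilon\le\omega/2$. There are two gaps,

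$$
G_0=2\min_{\mathbf q}\epsilon,\qquad G_\pi=\omega-2\max_{\mathbf q}\epsilon,
$$

which close where $U=+1$ and $U=-1$, respectively. Each open gap carries a winding number, $\nu_0$ or $\nu_\pi$, and the Chern number is their difference up to sign [10].

For a fixed drive, every closing belongs to exactly one of the sets

$$
Z_n=\{\Delta:\ |\Delta-n\omega|\le W,\ \ U(\mathbf q,\Delta)=(-1)^n\text{ for some }\mathbf q\},\qquad n\in\mathbb Z
$$

(Methods). We define the lobe $\Lambda_n$ as the smallest closed interval containing $Z_n$. The lobe measured in ref. [3] is $\Lambda_0$, and that of ref. [5] is $\Lambda_1$. Our main result is the following.

**(I)** *For every drive and every $n$, the length of $\Lambda_n$ satisfies*

$$
|\Lambda_n|\le2\Delta_*=\omega-\sqrt{\omega^2-W^2}.
\tag{2}
$$

*The winding number $\nu_0$ vanishes outside the even lobes, and $\nu_\pi$ vanishes outside the odd lobes.*

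Every Chern phase and every anomalous phase is therefore confined to these intervals.

The square root in Eq. (2) is familiar from isoholonomic speed limits [12,13] and from perturbation bounds for operator matrices with separated diagonal spectra [14]. A speed limit applies to one closing at a time. In a frame rotating at $\omega$, the propagator must travel from $1$ to $-1$ within one period, which requires $(\omega-|\Delta-n\omega|)^2+W^2\ge\omega^2$. This gives only $|\Lambda_n|\le4\Delta_*$. The sharp constant comes from an inequality that links two closings at different quasi-momenta, using the fact that the same functions $c_j(t)$ must produce both.

Equation (2) cannot be improved at any frequency. Take the nearest-neighbour honeycomb lattice, with $J_0,J_1,J_2$ obeying the strict triangle inequalities. This is the condition for two separate Dirac points. Let $\mathbf K$ be one of them, set $u_j=e^{-i\mathbf K\cdot\mathbf R_j}$, and choose

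$$
c_j(t)=\exp\!\big[2i\eta\,\mathrm{Re}(e_je^{-i\omega t})\big],\qquad
e_j=\frac{S}{J_j}\,(u_{j+1}-u_{j+2}),
\tag{3}
$$

with indices taken modulo 3. This is elliptical shaking combined with a sinusoidal modulation of the offset. For the regular isotropic lattice it reduces to circular shaking, as used in refs. [4,5].

**(II)** *Let $I$ be any compact subinterval of $(\sqrt{\omega^2-W^2},\,\omega)$. For all sufficiently small $\eta>0$, the drive (3) has $I\subset\Lambda_1$, both gaps are open throughout $I$, and the Chern number there is $\pm1$.*

The supremum of the lobe width over all drives is thus exactly $2\Delta_*$. For isotropic tunnelling it equals

$$
\omega-\sqrt{\omega^2-36J^2}=\frac{18J^2}{\omega}+\frac{162J^4}{\omega^3}+\dots
$$

The first term is the width found in ref. [5]. No waveform can improve on it at leading order, while the exact optimum grows to twice this term as $\omega$ approaches $W$.

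The width of a lobe also controls the gap inside it.

**(III)** *For every drive, a gap with non-zero winding number is at most $\Delta_*$. In particular, $\min(G_0,G_\pi)\le\Delta_*$ in every Chern phase. Conversely, let $W/\omega\to0$ at fixed ratios $J_j/S$. The drive (3) with $\eta=(W/\omega)^{2/3}$ and $\Delta=\omega-S^2/\omega$ has Chern number $\pm1$ and*

$$
\min(G_0,G_\pi)=(1-o(1))\,\Delta_*=(1+o(1))\,\frac{W^2}{4\omega}.
\tag{4}
$$

For equal couplings, the best possible Chern gap at high frequency is therefore $9J^2/\omega$. The first-order formula of ref. [3] for the ideal brickwall lattice gives $1.8J^2/\omega$ at the amplitude used there.

These results are theoretical and concern non-interacting particles in two bands, with the $J_j$ held fixed as $\Delta$ varies. Higher bands and heating are not included. At finite $W/\omega$ the optimal width is approached as $\eta\to0$, where the gap becomes small, so (III) gives only an upper bound on the best gap in that regime. We also leave open the optimum for $\Lambda_0$ when the only control is rigid shaking, although Eq. (2) applies to it.

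## Methods

### Class of drives

In the co-moving frame, shaking gives $c_j=e^{i\mathbf A(t)\cdot\mathbf v_j}$, where $\mathbf v_j$ is the bond vector and $\mathbf A$ is proportional to the lattice velocity [3]. A zero-mean modulation $\delta(t)$ of the offset is removed by a periodic rotation about $\sigma_z$, which multiplies every $c_j$ by $e^{-i\int^t\delta}$. Signs of the tunnelling are absorbed in $c_j$. If the amplitudes are modulated, $J_j$ denotes the peak value on bond $j$.

Next-nearest-neighbour tunnelling that is equal on the two sublattices adds a multiple of the identity to Eq. (1). It changes neither the eigenvectors nor the direct gaps, and we omit it. All gaps in this work are direct gaps.

The substitution $\psi=e^{-in\omega t\sigma_z/2}\tilde\psi$ maps

$$
\Delta\to\Delta-n\omega,\qquad c_j\to c_je^{-in\omega t},\qquad U\to(-1)^nU.
\tag{M1}
$$

It preserves the class of drives, so it suffices to prove Eq. (2) for $n=0$.

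### Location of the gap closings

In the Methods we set $\omega=1$, so that $S<1/2$. Let $D=i\partial_t$ and $\mu=\Delta/2$. The Schrödinger equation becomes an eigenvalue problem of Zakharov–Shabat type,

$$
L\psi=\mu\psi,\qquad L=\sigma_z(D-F).
\tag{M2}
$$

We consider $L$ on $T$-periodic spinors, with the $L^2$ inner product over one period and domain $H^1$. Then $U=1$ exactly when the real number $\mu$ has a two-dimensional eigenspace.

The operator $\sigma_zD$ is self-adjoint with compact resolvent. Its spectrum is $\mathbb Z$, and every eigenvalue is double. The perturbation $\sigma_zF$ has norm at most $S$, so the spectrum of $L$ lies within distance $S$ of $\mathbb Z$. Together with Eq. (M1), this shows that every closing lies in exactly one $Z_n$.

The circle $|\mu|=1/2$ stays in the resolvent set as $F$ is scaled to zero. The rank of the corresponding Riesz projector is therefore constant [15]. It follows that **$L$ has exactly two eigenvalues in $|\mu|<1/2$**, counted with algebraic multiplicity, whenever $|f(t)|\le S$.

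### Constraint between two quasi-momenta

Take two closings in $Z_0$, at $(\mathbf q_0,\mu_0)$ and $(\mathbf q_1,\mu_1)$. Denote the corresponding functions by $f_0(t),f_1(t)$ and the matrices by $F_0,F_1$. Multiplying $f_1$ by a constant phase $e^{i\chi}$ conjugates its propagator by a constant rotation, and so preserves the closing.

Introduce the inner product $(x,y)=\sum_jJ_j\bar x_jy_j$ and the vectors

$$
x_j=e^{i\chi}e^{i\mathbf q_1\cdot\mathbf R_j},\qquad y_j=e^{i\mathbf q_0\cdot\mathbf R_j}.
$$

Choose $\chi$ so that $(x,y)$ is real. Since $(x,x)=(y,y)=S$, the vectors $x+y$ and $x-y$ are orthogonal. Their squared norms $N_+$ and $N_-$ add up to $4S$.

We have $f_1\pm f_0=(\bar c,x\pm y)$ and $(\bar c,\bar c)\le S$. Bessel's inequality then gives, at every time,

$$
\frac{|f_1+f_0|^2}{N_+}+\frac{|f_1-f_0|^2}{N_-}\le S,
$$

where a term with $N_\pm=0$ is omitted. Multiply by $|\psi(t)|^2$ for any normalised spinor $\psi$, integrate, and apply the Cauchy–Schwarz inequality. The result is

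$$
\|(F_1+F_0)\psi\|+\|(F_1-F_0)\psi\|\le\sqrt{(N_++N_-)S}=W.
$$

Now interpolate, $F_s=(1-s)F_0+sF_1$ for $0\le s\le1$, and define

$$
a=\|(F_s+F_0)\psi\|,\qquad b=\|(F_s-F_0)\psi\|.
$$

For fixed $\psi$, the sum $a+b$ is convex in $s$ and is at most $W$ at both ends. Hence

$$
a+b\le W<1\qquad\text{for all }s\text{ and all normalised }\psi.
\tag{M3}
$$

### Uncertainty relation at a gap closing

Let $X=D-\mu_0\sigma_z-F_0$. At the closing $(\mathbf q_0,\mu_0)$ the propagator $\mathcal U(t)$ is itself periodic, and $X=\mathcal UD\mathcal U^\dagger$. Thus $X$ is self-adjoint and has integer spectrum. Since $|m|\le m^2$ for every integer $m$, expanding in eigenvectors of $X$ gives

$$
|\langle\phi,X\psi\rangle|\le\|X\phi\|\,\|X\psi\|\qquad(\phi,\psi\in H^1).
\tag{M4}
$$

Let $\psi$ be a normalised eigenfunction of $L_s=\sigma_z(D-F_s)$, with a possibly complex eigenvalue $\mu$. Using $\sigma_zF=-F\sigma_z$, we find

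$$
\begin{aligned}
\sigma_zX\psi&=(\mu-\mu_0)\psi+\sigma_z(F_s-F_0)\psi,\\
X\sigma_z\psi&=(\mu-\mu_0)\psi+\sigma_z(F_s+F_0)\psi.
\end{aligned}
\tag{M5}
$$

Set $\zeta=\langle\sigma_z\psi,X\psi\rangle$ and $r=|\zeta|$. The two vectors in Eq. (M5) have components $\zeta$ and $\bar\zeta$ along $\psi$. Their components orthogonal to $\psi$ have norms at most $b$ and $a$, respectively. Therefore

$$
\|X\psi\|^2\le r^2+b^2,\qquad\|X\sigma_z\psi\|^2\le r^2+a^2.
$$

Inserting $\phi=\sigma_z\psi$ in Eq. (M4) yields

$$
r^2\le(r^2+a^2)(r^2+b^2).
\tag{M6}
$$

Define $A=\sqrt{1-(a-b)^2}$ and $B=\sqrt{1-(a+b)^2}$. By Eq. (M3), $1\ge A\ge B\ge\sqrt{1-W^2}>0$. The numbers $r_\pm=(A\pm B)/2$ satisfy $r_+r_-=ab$ and $r_+^2+r_-^2=1-a^2-b^2$. Equation (M6) thus reads $(r^2-r_-^2)(r^2-r_+^2)\ge0$, so that

$$
r\le\frac{A-B}{2}\qquad\text{or}\qquad r\ge\frac{A+B}{2}.
\tag{M7}
$$

The operator $\sigma_z(F_s-F_0)$ is anti-Hermitian, so Eq. (M5) also gives

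$$
\mathrm{Re}\,\zeta=\mathrm{Re}\,\mu-\mu_0.
\tag{M8}
$$

### Selection of the lower branch

It remains to exclude the second alternative in Eq. (M7). The two eigenvalues of $L_s$ in $|\mu|<1/2$ are the roots of a quadratic polynomial whose coefficients are continuous in $s$. We can therefore choose one of them, $\mu(s)$, continuously on $[0,1]$. At each end the two-dimensional eigenspace of the closing exhausts the multiplicity, so $\mu(0)=\mu_0$ and $\mu(1)=\mu_1$.

Consider $r-A/2$ on the normalised eigenfunctions belonging to $\mu(s)$. By Eq. (M7) it never vanishes. The unit sphere of a complex eigenspace is connected, so its sign depends only on $s$.

This sign is constant. Indeed, let $s_k\to s$ and choose normalised eigenfunctions $\psi_k$. By Eq. (M2) they are bounded in $H^1$. A subsequence therefore converges in $L^2$, and then in $H^1$ by the same equation, to a normalised eigenfunction for $\mu(s)$. The quantities $r$, $a$ and $b$ converge along this subsequence. The sets of $s$ with either sign are thus both closed, and one of them must be empty.

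At $s=0$ we have $r=0$, so the first alternative holds for all $s$. At $s=1$, Eq. (M8) gives

$$
|\mu_1-\mu_0|\le r\le\frac{A-B}{2}\le\frac{1-\sqrt{1-W^2}}{2}.
$$

With $\Delta=2\mu$ and $\omega$ restored, this proves Eq. (2).

### Winding numbers and size of the gap

We use three properties of the winding numbers of ref. [10]:

- Each is the degree of a continuous map built from the propagator, and is unchanged by deformations that keep its own gap open.
- Each vanishes when the Hamiltonian is independent of $\mathbf q$.
- When both gaps are open, the Chern number is $\pm(\nu_0-\nu_\pi)$.

Suppose that $\Delta$ lies outside all even lobes. It can then be moved to an odd multiple of $\omega$ without closing $G_0$. There we scale $F$ to zero. The gap $G_0$ stays open, because all its closings lie within $W<\omega$ of even multiples of $\omega$. Hence $\nu_0=0$. Exchanging even and odd gives the statement for $\nu_\pi$ and completes the proof of (I).

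The phase $\epsilon T$ is the geodesic distance from $1$ to $U$ on the unit sphere $\mathrm{SU}(2)$. Duhamel's formula gives $\|\partial_\Delta U\|\le T/2$. Both gaps are therefore Lipschitz functions of $\Delta$ with constant 1. If a gap has non-zero winding number, then $\Delta$ lies between two of its closings, which are at most $2\Delta_*$ apart. The nearer one is within $\Delta_*$, which proves the upper bound in (III).

## Supplementary material

Here we prove (II) and the attainment in (III). We take $\mathbf R_0=0$, with $\mathbf R_1,\mathbf R_2$ a basis of the Bravais lattice.

### Resonant elliptical modulation

Write $z_j=e^{i\mathbf q\cdot\mathbf R_j}$, and denote the static value of $f$ by

$$
p(\mathbf q)=\sum_jJ_jz_j=|p|e^{i\varphi}.
$$

The modulus $|p|$ has a unique, non-degenerate maximum $S$ at $\mathbf q=0$. At the Dirac point, $\sum_jJ_ju_j=0$. The strict triangle inequalities make the $u_j$ three distinct points of the unit circle, so they are not collinear.

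Define $\ell(w)=\sum_jJ_je_jw_j$ for $w\in\mathbb C^3$. Equation (3) gives

$$
\ell(w)=0\quad\Longleftrightarrow\quad w_j=\lambda+\rho u_j\ \text{ for some }\lambda,\rho\in\mathbb C.
\tag{S1}
$$

We note one consequence. If $w$ is real and $\ell(w)=0$, non-collinearity forces $\rho=0$. Since $\mathbf R_0=0$, the real-linear map

$$
\mathbf q\mapsto\ell\big((\mathbf q\cdot\mathbf R_j)_j\big)\in\mathbb C
\tag{S2}
$$

is therefore invertible.

The three bond vectors are affinely independent, so the phases in Eq. (3) can be written as $\mathbf A(t)\cdot\mathbf v_j+\theta(t)$. This gives the realisation by shaking and offset modulation stated in the main text.

Expanding in $\eta$,

$$
H=H_{\rm st}+\eta\,(Ve^{-i\omega t}+V^\dagger e^{i\omega t})+O(\eta^2),\qquad
V=\begin{pmatrix}0&-i\ell(\bar z)\\ i\ell(z)&0\end{pmatrix}.
$$

The static Hamiltonian $H_{\rm st}$ has energies $\pm E$, with $E=\sqrt{\Delta^2/4+|p|^2}$. Setting $\cos\beta=\Delta/2E$, its eigenvectors are

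$$
|+\rangle=\big(\cos\tfrac\beta2,\ e^{i\varphi}\sin\tfrac\beta2\big),\qquad
|-\rangle=\big(-e^{-i\varphi}\sin\tfrac\beta2,\ \cos\tfrac\beta2\big).
$$

For $\Delta>0$ they are smooth and periodic over the whole Brillouin zone. With $e^{i\alpha_j}=z_je^{-i\varphi}$, the transition matrix element is

$$
M=\langle+|V|-\rangle=-ie^{-i\varphi}\ell(w),\qquad w_j=\cos\alpha_j-i\cos\beta\,\sin\alpha_j.
\tag{S3}
$$

### Absence of zeros on the resonance contour

Let $\sqrt{\omega^2-W^2}<\Delta<\omega$, and let $\mathcal C$ be the contour $2E=\omega$. On $\mathcal C$, put $\kappa=\cos\beta=\Delta/\omega$ and $x=|p|/S$. Then $0<x<1$, and

$$
1-\kappa^2=x^2\,W^2/\omega^2<x.
\tag{S4}
$$

Suppose that $M=0$ at a point of $\mathcal C$. By Eq. (S1), $w_j=\lambda+\rho u_j$. Since $\sum_jJ_jw_j=|p|$ and $\sum_jJ_ju_j=0$, we have $\lambda=x$. The quantity

$$
|w_j-x|^2=(1-\kappa^2)\cos^2\alpha_j-2x\cos\alpha_j+x^2+\kappa^2
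$$

then equals $|\rho|^2$ for all three $j$. By Eq. (S4), it is a strictly decreasing function of $\cos\alpha_j$ on $[-1,1]$. The three cosines are therefore equal, and $w_j$ takes at most two values.

As the $u_j$ are distinct, this forces $\rho=0$. Then $w_j=x$, which requires both $\sin\alpha_j=0$ and $\cos\alpha_j=x\in(0,1)$. This is impossible, so $M$ has no zero on $\mathcal C$.

### Chern number at finite frequency

In the basis $|\pm\rangle$, write $U=d_0-i\,\mathbf d\cdot\boldsymbol\sigma$. The Dyson series in $\eta$ gives, uniformly in $\mathbf q$ and in $\Delta\in I$,

$$
d_3=\sin ET+O(\eta),\qquad d_1-id_2=\eta\,e^{-iET}\,\mathcal I+O(\eta^2),
$$

where

$$
\mathcal I=\int_0^Te^{2iEt}\,\langle+|Ve^{-i\omega t}+V^\dagger e^{i\omega t}|-\rangle\,dt.
$$

Because $0<E<\omega$, the function $\sin ET$ vanishes only on $\mathcal C$. There $\mathcal I=TM\ne0$. The rescaled vector $(d_1/\eta,\,d_2/\eta,\,d_3)$ thus converges uniformly to a nowhere-vanishing field $\mathbf n_\Delta(\mathbf q)$, and both gaps are open for small $\eta$.

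Neither the positive rescaling nor the globally defined change of basis affects the Chern number. Up to sign, it equals the degree of $\mathbf n_\Delta/|\mathbf n_\Delta|$. This degree is constant on the whole open interval of $\Delta$, where $\mathbf n_\Delta$ is continuous and non-vanishing. We evaluate it near the lower end.

There $\mathcal C$ is a small loop around $\mathbf q=0$. The third component of $\mathbf n_\Delta$ is negative inside the loop and positive outside. The degree is then, up to sign, the winding number of $M$ along $\mathcal C$. Equation (S3) and $\ell(1,1,1)=0$ give

$$
M=-\kappa\,\ell\big((\mathbf q\cdot\mathbf R_j)_j\big)+O(|\mathbf q|^2),\qquad\kappa>\sqrt{1-W^2/\omega^2}.
$$

The map (S2) is invertible, so this winding number is $\pm1$.

Finally, $G_0$ stays open when first $\eta$ and then the tunnelling are scaled to zero. Hence $\nu_0=0$ and $\nu_\pi\neq0$ on $I$. By (I), every point of $I$ lies in an odd lobe, which can only be $\Lambda_1$. This proves (II).

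### Gap at high frequency

Let $\xi=W/\omega$, $\eta=\xi^{2/3}$ and $\Delta=\omega-S^2/\omega$. After the transformation (M1) with $n=1$, the offset is $-S^2/\omega$ and $f$ is replaced by

$$
\tilde f=p\,e^{-i\omega t}+\eta\,\bar g+i\eta\,\ell(z)\,e^{-2i\omega t}+O(\eta^2S),\qquad g=-i\ell(\bar z).
$$

The transformed Hamiltonian has norm $O(S)$, so its Magnus series converges for small $\xi$ [16]. The time average supplies the offset and the coupling $\eta g$. The first commutator supplies $|p|^2\sigma_z/\omega$, up to $O(\eta S^2/\omega+S^3/\omega^2)$. Thus $U=-e^{-iTH_{\rm eff}}$, with

$$
H_{\rm eff}=\frac{|p|^2-S^2/2}{\omega}\,\sigma_z+\eta\begin{pmatrix}0&g\\ \bar g&0\end{pmatrix}+\mathcal R.
\tag{S5}
$$

Uniformly in $\mathbf q$, the remainder obeys

$$
\|\mathcal R\|=O\!\left(\eta^2S+\frac{\eta S^2}{\omega}+\frac{S^3}{\omega^2}\right)=\frac{S^2}{\omega}\,O(\xi^{1/3}).
$$

By Eq. (S1), $g$ vanishes only if $\bar z_j=\lambda+\rho u_j$. If $\rho=0$, then $\mathbf q=0$. Otherwise the circle with centre $\lambda$ and radius $|\rho|$ shares three points with the unit circle, so $\lambda=0$ and $\mathbf q=\mathbf K$. The coefficient of $\sigma_z$ in Eq. (S5) is $+S^2/2\omega$ at $\mathbf q=0$ and $-S^2/2\omega$ at $\mathbf q=\mathbf K$.

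Fix $\delta>0$. Choose neighbourhoods of these two points in which the modulus of this coefficient exceeds $(1-\delta)S^2/2\omega$. Outside them, $\eta|g|$ is at least a constant times $\eta S$, which exceeds $S^2/\omega$ for small $\xi$. Since $\delta$ is arbitrary,

$$
G_\pi\ge(1-o(1))\,S^2/\omega,\qquad G_0=\omega-O(\eta S).
$$

The remainder is smaller than the gap and does not change the Chern number. Without it, the Bloch vector of Eq. (S5) points to the north pole only at $\mathbf q=0$. This zero of $g$ is non-degenerate, because the map (S2) is invertible. The Chern number is therefore $\pm1$. Together with the upper bound in (III) and $\Delta_*=(1+o(1))S^2/\omega$, this proves Eq. (4).

### Results for the experimental parameters

The lattice of ref. [3] has nearest-neighbour tunnelling amplitudes of $746$, $527$ and $527$ Hz, and a further bond of $126$ Hz across the cell. It was driven at $4$ kHz. The resulting half-widths are as follows.

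| Case | $W/h$ (kHz) | Half-width$/h$ (kHz) |
|---|---|---|
| Circular shaking, as quoted in ref. [3] | 3.85 | 0.088 |
| Leading-order value $W^2/4\omega$, nearest neighbours | 3.60 | 0.81 |
| Exact optimum $\Delta_*$, nearest neighbours | 3.60 | 1.13 |
| Upper bound $\Delta_*$, all four bonds | 3.85 | 1.46 |

The last entry follows from (I), which allows any finite number of bonds. Attainment has been proved here for three bonds.

## References

1. F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).
2. T. Oka and H. Aoki, Phys. Rev. B **79**, 081406(R) (2009).
3. G. Jotzu et al., Nature **515**, 237 (2014); arXiv:1406.7874.
4. N. Fläschner et al., Science **352**, 1091 (2016).
5. M. Tarnowski et al., Nat. Commun. **10**, 1728 (2019); arXiv:1709.01046.
6. A. Verdeny and F. Mintert, Phys. Rev. A **92**, 063615 (2015).
7. Á. R. Puente-Uriona, G. Pettini and M. Modugno, arXiv:2402.12113.
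8. S. K. Baur, M. H. Schleier-Smith and N. R. Cooper, Phys. Rev. A **89**, 051605(R) (2014).
9. T. Kitagawa, E. Berg, M. Rudner and E. Demler, Phys. Rev. B **82**, 235114 (2010).
10. M. S. Rudner, N. H. Lindner, E. Berg and M. Levin, Phys. Rev. X **3**, 031005 (2013).
11. K. Wintersperger et al., Nat. Phys. **16**, 1058 (2020).
12. R. Montgomery, Commun. Math. Phys. **128**, 565 (1990).
13. N. Hörnedal and O. Sönnerborn, arXiv:2305.12156.
14. S. Albeverio, A. K. Motovilov and A. A. Shkalikov, arXiv:0808.2783; S. Albeverio, A. K. Motovilov and C. Tretter, arXiv:0909.1211.
15. T. Kato, *Perturbation Theory for Linear Operators*, 2nd edn (Springer, 1976).
16. S. Blanes, F. Casas, J. A. Oteo and J. Ros, Phys. Rep. **470**, 151 (2009).
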